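\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,color,enumerate}
\usepackage[margin=1in]{geometry}
\newcommand{\defn}[1]{\textcolor{blue}{\emph{#1}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\KK}{\mathbb K}
\newcommand{\FF}{\mathbb F}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\bu}{\mathbf u}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\CE}{\mathcal E}
\DeclareMathOperator{\td}{td}

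\title{Unlabeled Path and Loop Lengths Beyond Trilateration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generic configuration of $n$ points in $\RR^d$, $d\ge2$, is measured along some paths or loops, and only the list of lengths is kept. Such data were known to determine the configuration when the paths allow for trilateration. We treat arbitrary ensembles of paths. We characterize their generic rigidity by matroid intersection. We then prove that redundant rigidity is necessary for unique reconstruction, and that redundant rigidity after the removal of any one point is sufficient. Two exact results follow. For $n\ge d+3$, the least number of unlabeled loop lengths that determine a generic configuration is $dn-\binom{d+1}{2}+1$. If loops with a fixed number $b\ge2$ of bounces are observed at random, then with high probability the configuration becomes determined at the moment when every point has been visited $d+1$ times.
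\end{abstract}

\section{Introduction}

A basic problem in distance geometry is to recover a configuration of points from length measurements that carry no labels. Suppose that a pulse leaves one point of a configuration $\p$ in $\RR^d$ and is scattered among the others. Each returning echo reports the length of a loop through $\p$, but not which points the loop visited, or how many. We would like to know which collections of paths or loops pin down $\p$, and how many are needed.

When every measurement is a single edge, the answer is known. Boutin and Kemper~\cite{BK} proved that a generic $\p$ is determined by the unlabeled set of all its pairwise distances. Gortler, Theran and Thurston~\cite{GTT} showed that the edges of any globally rigid graph suffice. Garamv\"olgyi, Gortler and Jord\'an~\cite{GGJ} showed that the number of points need not be known, provided the competing configuration is also generic.

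Paths are harder, because the length of a path is a sum of square roots. To handle them, Gkioulekas, Gortler, Theran and Zickler~\cite{sym} introduced the \defn{unsquared measurement variety} $L_{d,n}$, which consists of the vectors of edge lengths of complex configurations with all choices of square roots, and classified its linear automorphisms. In~\cite{tri} they deduced uniqueness for ensembles that \emph{allow for trilateration}. Such an ensemble contains short paths of prescribed shapes, from which one reads off the edge lengths of a $K_{d+2}$, and then $d+1$ edge lengths at each further vertex. To our knowledge, this is the only published sufficient condition for paths or loops.

A typical ensemble contains no such pattern, and it may be impossible to extract even one edge length from its data by linear algebra. Two explanations of the same data are then related only by an algebraic correspondence, about which a classification of linear maps says nothing. This paper studies that general situation.

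Fix $d\ge2$ and a set $V$ of $n$ vertices. A \defn{path} is a walk in the complete graph on $V$, a \defn{loop} is a closed path, and an \defn{ensemble} is a finite list of paths. We record an ensemble in a matrix $\A$ that counts how often each path uses each edge. If $l(\p)$ is the vector of edge lengths, then the data are $\A\,l(\p)$. A configuration is \defn{generic} if its coordinates are algebraically independent over $\QQ$.

\begin{definition}\label{def:det}
A rational matrix $\A$ \defn{determines} a generic configuration $\p$ of $n$ points if the following holds. Let $\B$ be any rational matrix, and let $\q$ be a configuration in $\RR^d$ that is generic or has at most $n$ points. If $\B\,l(\q)=\A\,l(\p)$, then some $n$ points of $\q$, suitably ordered, are congruent to $s\cdot\p$ for a rational $s>0$.
\end{definition}

It then follows that $\B=\A/s$, up to zero columns, so the labels are recovered too (Lemma~\ref{lem:kummer}). The scale cannot be avoided, since traversing every loop twice has the same effect as doubling $\p$.

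Determination depends only on the rational row space $W$ of $\A$, which we call the \defn{measurement space}. For an edge $e$, let $W-e$ be the subspace of vectors that vanish on $e$. For a vertex $v$, let $W-v$ be the subspace of vectors that vanish on all edges at $v$. It contains every path that avoids $v$. We call $W$ \defn{rigid} if the labeled measurements of a generic configuration admit only trivial infinitesimal motions. We call it \defn{redundantly rigid} if $W-e$ is rigid for every edge $e$. Theorem~\ref{thm:rank} turns both properties into matroid intersection problems.

Our main result places unique reconstruction between two conditions that differ by a single vertex.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $n\ge d+3$. Let $W$ be the measurement space of an ensemble and let $\p$ be generic.
\begin{enumerate}[(a)]
\item If $W$ is not redundantly rigid, then it does not determine $\p$.
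\item Suppose that $W-v$ is redundantly rigid on $V-v$ for every vertex $v$, with at most one exception. Then $W$ determines $\p$.
\end{enumerate}
\end{theorem}

The exception allows for a source that lies on every loop. The two parts are unlabeled counterparts, for paths, of theorems of Hendrickson~\cite{hen} and Tanigawa~\cite{tan} on graphs. Part (b) holds for all rational matrices, so it also covers differences of arrival times.

The next result says exactly when one more point can be added. It includes the trilateration steps of~\cite{tri}, but the paths may now have any shape.

\begin{theorem}\label{thm:ext}
Let $n\ge d+3$, and suppose that $W-v$ determines the points of a generic $\p$ other than $\p_v$. Then $W$ determines $\p$ if and only if the columns of $\A$ indexed by the edges at $v$ have rank at least $d+1$.
\end{theorem}

These theorems let us count measurements exactly, both for the best ensembles and for typical ones.

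\begin{theorem}\label{thm:count}
Let $d\ge2$, $n\ge d+3$ and $k=dn-\binom{d+1}{2}+1$. No ensemble of fewer than $k$ paths determines a generic configuration of $n$ points. Every rational matrix with $k$ rows outside a certain proper algebraic subset determines all of them. Among these matrices are ensembles of $k$ loops from a common source.
\end{theorem}

A \defn{$b$-bounce loop} on the vertices $0,1,\dots,n$ is a loop $(0,i_1,\dots,i_b,0)$ through distinct \defn{scatterers} $i_1,\dots,i_b\in\{1,\dots,n\}$. For $b\ge2$, ensembles of such loops never allow for trilateration.

\begin{theorem}\label{thm:random}
Fix $d\ge2$ and $b\ge2$, and draw $b$-bounce loops independently and uniformly at random. Let $T\sim\frac nb\log n$ be the first time at which every scatterer lies on $d+1$ of the loops. With probability tending to $1$ as $n\to\infty$, the first $T$ loops determine every generic configuration, and the first $T-1$ determine none.
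\end{theorem}

For labeled edges, the analogous hitting time theorem is due to Lew, Nevo, Peled and Raz~\cite{LNPR}.

\begin{remark}
We do not close the gap between the two parts of Theorem~\ref{thm:main}. In particular, we do not prove that labeled uniqueness always implies unlabeled uniqueness, as~\cite{GTT} does for edges. Proposition~\ref{prop:labels} is a partial result in that direction. Our results concern uniqueness, not efficient reconstruction.
\end{remark}

As in~\cite{sym}, the proofs rest on sign changes of edge lengths, which we treat as field automorphisms. Changing the sign of one edge of a competing explanation moves the data along a fixed direction. Such directions are centers of non-birational projection in the sense of Segre (see~\cite{CC}). The central step is to show that they can only come from true edges. This is done one vertex at a time, using Proposition~\ref{prop:one}.

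\section{Measurement Spaces}

This section develops the local theory and proves Theorem~\ref{thm:main}(a). The results that we quote are collected in Appendix~\ref{sec:app}.

\begin{definition}
Set $C:=\binom{d+1}{2}$. We write $K_U$ for the set of edges on a vertex set $U$, and $\delta(v)$ for the set of edges at $v$. For $e=ij$ and a real or complex configuration $\p$, let $\p_e:=\p_i-\p_j$ and $m_e(\p):=\p_e\cdot\p_e$, without conjugation. The \defn{rigidity matrix} $\R(\p)$ is half of the Jacobian of $(m_e)$. The rank function of the generic rigidity matroid is $r$.

For a subspace $W\subseteq\QQ^{K_V}$ and an edge set $S$, let $\rho_W(S)$ be the dimension of the restriction of $W$ to $S$. This is the rank of the columns of $\A$ in $S$. The \defn{support} of $W$ is the set of non-zero columns.

Fix a generic $\p$. The \defn{value} of $f\in W$ is $f\cdot l(\p)$, and $\td(W)$ is the transcendence degree of the set of values. Let $\KK_U\subset\CC$ be the algebraic closure of $\QQ(m_e(\p):e\in K_U)$.
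\end{definition}

The number $\td(W)$ is the generic rank of the measurement map, and also the dimension of $\A(L_{d,n})$. A space $W$ supported on $K_U$ is rigid on $U$ exactly when $\td(W)=r(K_U)$, that is, when its values have algebraic closure $\KK_U$.

\begin{lemma}\label{lem:kummer}
Let $\p$ be a generic complex configuration, and let $l_e$ be any square roots of the $m_e(\p)$. The products $l_S:=\prod_{e\in S}l_e$ are linearly independent over $\QQ(\p)$. For each $e$, some automorphism of $\CC$ fixes $\QQ(\p)$, negates $l_e$ and fixes the other lengths.
\end{lemma}
\begin{proof}
Since $d\ge2$, the $m_e$ are pairwise non-proportional polynomials that are irreducible over $\QQ$. So no non-empty product of them is a square. Kummer theory gives both statements for the field $\QQ(\p,l)$, and its automorphisms extend to $\CC$.
\end{proof}

\begin{theorem}\label{thm:rank}
For every subspace $W\subseteq\QQ^{K_V}$,
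\[
\td(W)=\max\{|I| : r(I)=\rho_W(I)=|I|\}=\min_{F\subseteq K_V}\big(r(F)+\rho_W(K_V\setminus F)\big).
\]
In particular, an ensemble is rigid if and only if the columns of $\A$ are linearly independent on the edges of some rigid spanning graph.
\end{theorem}
\begin{proof}
The Jacobian of $\A\,l(\p)$ is $\A\operatorname{diag}(1/l_e)\R(\p)$. By the Cauchy--Binet formula, its minor on rows $X$ and columns $Y$ is
\[
\sum_I \det\A_{X,I}\,\det\R(\p)_{I,Y}\big/l_I .
\]
By Lemma~\ref{lem:kummer}, this sum vanishes only if every term does. This proves the first equality. The second is Theorem~\ref{thm:quoted}(a).
\end{proof}

\begin{remark}
For rational matrices, Theorem~\ref{thm:rank} contains~\cite[Theorem 4.2]{sym}, which treats rank at most $\binom{d+2}{2}$. Spaces spanned by single edges and by differences within classes of edges were characterized by Schulze, Serocold and Theran~\cite{SST}. The use of Cauchy--Binet for matroid intersection is standard~\cite{mur}. The theorem shows that the hypotheses of Theorem~\ref{thm:main} can be tested in randomized polynomial time, and deterministically when $d=2$.
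\end{remark}

\begin{lemma}\label{lem:red}
For $W$ supported on $K_U$, with $|U|\ge d+1$, the following are equivalent.
\begin{enumerate}[(i)]
\item $W$ is redundantly rigid on $U$.
\item $r(F)+\rho_W(K_U\setminus F)>r(K_U)$ for every $F\subseteq K_U$ with $r(F)<r(K_U)$.
\item Every subspace of $W$ of codimension at most one is rigid on $U$.
\end{enumerate}
They imply that $\dim W>r(K_U)$, and that $\rho_W(\delta(v))\ge d+1$ for all $v\in U$.
\end{lemma}
\begin{proof}
Passing to a hyperplane lowers each $\rho_W(S)$ by at most one. So (ii) implies (iii) by Theorem~\ref{thm:rank}, and (iii) clearly implies (i). Assume (i), and suppose that (ii) fails at $F$. Since $W$ is rigid, $r(F)+\rho_W(K_U\setminus F)=r(K_U)$, so some edge $e\notin F$ is in the support. Passing to $W-e$ lowers the second term, which makes $W-e$ non-rigid, a contradiction. For the last sentence, take $F=\emptyset$ and $F=K_{U-v}$ in (ii).
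\end{proof}

\begin{lemma}\label{lem:plus}
Let $n\ge d+3$. Suppose that $W-v$ is rigid on $U:=V-v$ and that $\rho_W(\delta(v))\ge d+1$. Then $W$ is rigid on $V$, and $W^+:=W+\QQ^{K_U}$ is redundantly rigid on $V$.
\end{lemma}
\begin{proof}
The space $W^+$ is the direct sum of $\QQ^{K_U}$ and the restriction of $W$ to $\delta(v)$. For any edge $e$, take a basis of the rigidity matroid of $K_U$ that avoids $e$. Add $d$ edges at $v$ whose columns are independent for $W^+-e$. Theorem~\ref{thm:rank} then shows that $W^+-e$ is rigid. The values of $W^+$ are algebraic over those of $W$, so $W$ is rigid.
\end{proof}

We now consider a second explanation $\B\,l(\q)=\A\,l(\p)$ of the data.

\begin{lemma}[compare~\cite{tri}]\label{lem:gen}
If $W$ is rigid on $V$ and $\q$ has at most $n$ points, then $\q$ is congruent to a generic configuration.
\end{lemma}
\begin{proof}
The lengths of $\q$ have transcendence degree at least $dn-C$. So $\q$ has $n$ points and a full affine span. Moving $\q$ by a generic isometry adds $C$ to the transcendence degree.
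\end{proof}

When $\q$ is generic, each $f\in W$ has a \defn{counterpart} $f'$, the rational vector with $f'\cdot l(\q)=f\cdot l(\p)$. It is unique by Lemma~\ref{lem:kummer}, and it depends linearly on $f$.

\begin{lemma}\label{lem:support}
Let $\q$ be generic and let $W_0\subseteq W$ be redundantly rigid on $U$. Let $H_0$ be the support of the counterparts of $W_0$. Then $\KK_U$ is the algebraic closure of the field generated by the lengths $l_h(\q)$, $h\in H_0$. This remains true when any one edge is dropped from $H_0$.
\end{lemma}
\begin{proof}
Let $h\in H_0$ and $W_1:=\{f\in W_0:f'_h=0\}$. By Lemma~\ref{lem:red}, the values of $W_1$ have algebraic closure $\KK_U$. So $\KK_U$ is algebraic over the lengths of $\q$ on $H_0-h$.

Let $\sigma$ be an automorphism that negates $l_h(\q)$ and fixes the other lengths of $\q$. It fixes the values of $W_1$, so it maps $\KK_U$ to itself. If $w$ is the value of some $f\in W_0$ with $f'_h\ne0$, then $2f'_h\,l_h(\q)=w-\sigma(w)\in\KK_U$. Thus all lengths on $H_0$ lie in $\KK_U$.
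\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(a)}

If $W$ is not rigid, then a continuum of non-congruent configurations have the same data as $\p$ under $\A$. Definition~\ref{def:det} permits only countably many.

Now suppose that $W$ is rigid and $W-e$ is not. Choose $f\in W$ with $f_e=1$. Modulo congruence, the configurations near $\p$ that preserve the values of $W-e$ form a smooth curve, on which $f\cdot l$ is a local coordinate. For small $\epsilon>0$, the implicit function theorem gives a point $\q_\epsilon$ of this curve, near $\p$, with
\[
f\cdot l(\q_\epsilon)+\epsilon\,l_e(\q_\epsilon)=f\cdot l(\p).
\]
So $\A_\epsilon\,l(\q_\epsilon)=\A\,l(\p)$, where $\A_\epsilon$ is $\A$ with column $e$ multiplied by $1+\epsilon$.

If $\q_\epsilon$ were similar to a relabeling of $\p$, then for small $\epsilon$ the relabeling would be trivial. The values of $W-e$ would force the scale to be $1$, contradicting the displayed equation. So $W$ does not determine $\p$. \qed

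\medskip
The competing explanation can be chosen to be an ensemble. Take $\epsilon=2/a$ with $a$ odd. Traverse each path $a$ times, back and forth, and add two traversals of $e$ for each original one. This gives the matrix $a\A_\epsilon$, which has the same data on $\q_\epsilon/a$. Loops remain loops.

\section{Adding One Point}

Here we study a single point $\x$ that is measured against known points. The measurements are arbitrary combinations of distances, and a competing explanation may use different combinations.

\begin{proposition}\label{prop:one}
Let the points $\p_j$, $j\in U$, and $\x$ form a generic configuration. Set $l_j:=|\x-\p_j|$ and $l_{ij}:=|\p_i-\p_j|$. Let $\y\in\CC^d$, and let $\lambda_j$ be any square root of $(\y-\p_j)\cdot(\y-\p_j)$. Suppose that
\begin{equation}\label{eq:one}
\sum_j l_j\,\mathbf a_j=\sum_j\lambda_j\,\mathbf b_j+\sum_{i<j}l_{ij}\,\mathbf c_{ij}
\end{equation}
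for vectors $\mathbf a_j,\mathbf b_j,\mathbf c_{ij}\in\QQ^k$, where the $\mathbf a_j$ span a space of dimension at least $d+1$. Then $\y=\x$.
\end{proposition}

The idea comes from statics. Since $\x$ is overdetermined, the measurements carry a system of forces that balances at $\x$. By genericity we can differentiate~\eqref{eq:one}, and we find that the two explanations exert the same force on each known point. The directions of these forces locate $\x$.

\begin{proof}
Write $P$ for the coordinates of the $\p_j$, and set $\bu_j:=(\x-\p_j)/l_j$. The Jacobian of the left side of~\eqref{eq:one} with respect to $\x$ is $\sum_j\mathbf a_j\bu_j^\top$. It has rank $d$, by the Cauchy--Binet argument of Theorem~\ref{thm:rank}. So the entries of that side have transcendence degree $d$ over $\QQ(P)$. They are algebraic over both $\QQ(P,\x)$ and $\QQ(P,\y)$. Hence $(P,\y)$ is generic, and these two fields have the same algebraic closure $\FF$. The differentials of $\FF$ over $\QQ$ therefore have the two bases $(dP,d\x)$ and $(dP,d\y)$.

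Set $\bu'_j:=(\y-\p_j)/\lambda_j$ and $\bu_{ij}:=(\p_j-\p_i)/l_{ij}$. For $\phi\in\FF^k$, put
\[
f_j:=\phi\cdot\mathbf a_j,\qquad g_j:=\phi\cdot\mathbf b_j,\qquad h_{ij}=h_{ji}:=\phi\cdot\mathbf c_{ij}.
\]
Differentiating~\eqref{eq:one} and pairing with $\phi$ gives
\[
\sum_j f_j\bu_j\cdot(d\x-d\p_j)=\sum_j g_j\bu'_j\cdot(d\y-d\p_j)+\sum_j\sum_{i\ne j}h_{ij}\bu_{ij}\cdot d\p_j .
\]
Reducing modulo $dP$, we see that $\sum_jf_j\bu_j=0$ if and only if $\sum_jg_j\bu'_j=0$. Call such a $\phi$ \defn{balanced}. For balanced $\phi$, the coefficient of $d\p_j$ gives
\begin{equation}\label{eq:force}
g_j\bu'_j=f_j\bu_j+\sum_{i\ne j}h_{ij}\bu_{ij}.
\end{equation}

The space of balanced vectors is defined over $\FF_\x:=\QQ(P,\x,(l_j)_j)$. Take a balanced $\phi$ with entries in this field, and take the dot product of~\eqref{eq:force} with itself:
\[
g_j^2=f_j^2+\sum_ih_{ij}^2+2f_j\sum_ih_{ij}\,\bu_j\cdot\bu_{ij}+2\sum_{i<i'}h_{ij}h_{i'j}\,\bu_{ij}\cdot\bu_{i'j}.
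\]
Here $\bu_j\cdot\bu_{ij}$ and $\bu_{ij}\cdot\bu_{i'j}$ are non-zero multiples, over $\FF_\x$, of $l_{ij}$ and $l_{ij}l_{i'j}$. By Lemma~\ref{lem:kummer}, products of distinct $l_{ij}$ are linearly independent over $\FF_\x$. Therefore
\begin{equation}\label{eq:sq}
g_j^2=f_j^2+\sum_ih_{ij}^2,\qquad h_{ij}h_{i'j}=0\quad(i\ne i').
\end{equation}
These are polynomial identities in $\phi$, so they hold for all balanced $\phi$.

The space of balanced vectors is also defined over $\QQ(P,\y,(\lambda_j)_j)$. The same argument, with the roles of $\x$ and $\y$ exchanged, gives $f_j^2=g_j^2+\sum_ih_{ij}^2$. So $\sum_ih_{ij}^2=0$. By~\eqref{eq:sq} at most one term of this sum is non-zero, so all $h_{ij}$ vanish. Thus $g_j\bu'_j=f_j\bu_j$ for every balanced $\phi$.

The vector $(f_j)$ ranges over a space of dimension at least $d+1$, and balance imposes $d$ linear conditions. So some balanced $\phi$ has $(f_j)\ne0$, and then $f_j\ne0$ for at least two indices $j$. For each of them, $\y$ lies on the line through $\p_j$ and $\x$. Two such lines meet only at $\x$.
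\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
The rank condition is necessary by Theorem~\ref{thm:main}(a) and Lemma~\ref{lem:red}. Assume that it holds, and let $U:=V-v$. The space $W-v$ is rigid on $U$, as in the proof of Theorem~\ref{thm:main}(a). By Lemmas~\ref{lem:plus} and~\ref{lem:gen}, we need only consider $\B\,l(\q)=\A\,l(\p)$ with $\q$ generic.

After a rational rescaling, we can identify $U$ with a set of vertices of $\q$ so that $l_e(\q)=l_e(\p)$ on $K_U$. We add these equalities to the data, which replaces $W$ by the redundantly rigid space $W^+$. Let $H\supseteq K_U$ be the support of its counterparts. By Lemma~\ref{lem:support}, $r(H)=r(K_U)+d$, and removing an edge of $H$ does not lower this rank. So every vertex of $H$ has degree at least $d+1$.

Two vertices of $H$ outside $U$ would give $r(H)\ge r(K_U)+2d$. Hence there is exactly one, say $v'$. Move $\q$ by a congruence so that $\q_j=\p_j$ for $j\in U$. The equality of the data now has the form~\eqref{eq:one}, with $\x=\p_v$ and $\y=\q_{v'}$. Proposition~\ref{prop:one} gives $\q_{v'}=\p_v$.
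\end{proof}

\section{Unlabeled Global Rigidity}

We now prove Theorem~\ref{thm:main}(b). There are two steps. First we show that each edge used by a competing explanation is a rescaled copy of a true edge. Then we show that these copies fit together in the same graph, with a common scale.

Throughout, $\p$ and $\q$ are generic and $\B\,l(\q)=\A\,l(\p)$. The graphs $G$ and $H$ are the supports of $\A$ and $\B$. We discard the points of $\q$ that $H$ does not touch.

\subsection{Matching the edges}

Assume the hypothesis of Theorem~\ref{thm:main}(b). Call $v$ \defn{good} if $W-v$ is redundantly rigid on $V-v$.

\begin{proposition}\label{prop:match}
There are a bijection $\tau$ from the edges of $G$ to the edges of $H$, and positive rationals $c_e$, with $l_{\tau(e)}(\q)=c_e\,l_e(\p)$.
\end{proposition}

\begin{lemma}\label{lem:star}
Every vertex $v$ has $\rho_W(\delta(v))\ge d+2$.
\end{lemma}
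\begin{proof}
For each good $w\ne v$, Lemma~\ref{lem:red} gives $\rho_{W-w}(\delta(v))\ge d+1$. So $v$ has at least three neighbors in $G$, and we may choose $w$ to be one of them. All vectors of $W-w$ vanish on the edge $vw$, and some vector of $W$ does not. This adds one to the rank.
\end{proof}

The next lemma improves the sign changes of Lemma~\ref{lem:kummer}, so that they hold the rest of $\p$ still.

\begin{lemma}\label{lem:sigma}
Let $v$ be good, and let $h\in H$ have $l_h(\q)\notin\KK_{V-v}$. Then some automorphism $\sigma$ of $\CC$ fixes $\KK_{V-v}$ pointwise, negates $l_h(\q)$, and fixes the other lengths of $\q$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:support}, $\KK_{V-v}$ is the algebraic closure of $\FF_0:=\QQ(m_i(\q):i\in I)$ for some edge set $I$ that is independent in the rigidity matroid. By hypothesis, $I+h$ is also independent. Let $\nu$ be the valuation of $\QQ(\q)$ that counts factors of the irreducible polynomial $m_h$.

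We claim that $\nu$ is trivial on $\FF_0$. Choose an invertible complex linear image $\z$ of $\q$ with $m_h(\z)=0$. The rigidity matrices of $\z$ and $\q$ have the same row dependencies, so $(m_i)_{i\in I+h}$ is a submersion at $\z$. Hence $(m_i)_{i\in I}$ maps the hypersurface $m_h=0$ onto a set with non-empty interior. So no non-zero polynomial in these $m_i$ is divisible by $m_h$, as claimed.

In residue characteristic zero, a valuation is unramified in any extension generated by square roots of units and by elements algebraic over a trivially valued subfield. So $\nu$ extends, with the same value group, to the field generated by $\QQ(\q)$, $\KK_{V-v}$ and the lengths of $\q$ other than $l_h$. Since $\nu(m_h)=1$, this field does not contain $l_h(\q)$. Adjoining $l_h(\q)$ is a quadratic extension, and we extend its non-trivial automorphism to $\CC$.
\end{proof}

\begin{lemma}\label{lem:comb}
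Under the hypotheses of Lemma~\ref{lem:sigma}, $l_h(\q)$ is a rational linear combination of the lengths $l_e(\p)$ with $e\in\delta(v)$.
\end{lemma}
\begin{proof}
Apply $\sigma$ to the coordinates of $\p$. The points $\sigma(\p_j)$, $j\ne v$, have the same squared distances as the $\p_j$, which affinely span $\CC^d$. So a complex isometry carries each $\sigma(\p_j)$ to $\p_j$. Let $\y$ be the image of $\sigma(\p_v)$ under this isometry. Then $\lambda_j:=\sigma(l_{vj}(\p))$ is a square root of $(\y-\p_j)\cdot(\y-\p_j)$.

Let $W_1:=\{f\in W:f'_h=0\}$. The automorphism $\sigma$ fixes the values of $W_1$, and also every length of $\p$ off $\delta(v)$. So
\[
\sum_jf_{vj}\,l_{vj}(\p)=\sum_jf_{vj}\,\lambda_j\qquad\text{for all }f\in W_1.
\]
By Lemma~\ref{lem:star}, $\rho_{W_1}(\delta(v))\ge d+1$. Proposition~\ref{prop:one} now gives $\y=\p_v$. Thus $\sigma$ negates the lengths of $\p$ on some set $S\subseteq\delta(v)$, and fixes all the others.

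Take $f\in W$ with $f'_h\ne0$, and let $w$ be its value. Computing $(w-\sigma(w))/2$ in the two explanations gives $f'_h\,l_h(\q)=\sum_{e\in S}f_e\,l_e(\p)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:match}]
The derivations $\partial/\partial\p_v$ extend to the algebraic closure of $\QQ(\p)$, and $\partial/\partial\p_v$ kills $\KK_{V-v}$. Their sum over all $v$ kills $\KK_V$, by translation invariance. So an element that lies in $\KK_{V-v}$ for all good $v$ is killed by all of them, and is algebraic over $\QQ$.

Let $h\in H$. Since $l_h(\q)$ is transcendental, it lies outside $\KK_{V-v}$ for some good $v$. By Lemma~\ref{lem:comb}, $l_h(\q)=\sum_{j\in J}c_j\,l_{vj}(\p)$ with non-zero rationals $c_j$.

Suppose that some $j\in J$ is good. The sum is not killed by $\partial/\partial\p_j$, so it lies outside $\KK_{V-j}$. By Lemma~\ref{lem:comb} it is then also a combination of lengths on $\delta(j)$, and Lemma~\ref{lem:kummer} forces $J=\{j\}$. If no element of $J$ is good, then $J$ consists of the exceptional vertex. In either case $l_h(\q)$ is a rational multiple of a single length of $\p$.

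Distinct edges $h$ give distinct edges of $\p$, because the lengths of $\q$ are linearly independent over $\QQ$. Comparing coefficients in $\B\,l(\q)=\A\,l(\p)$ shows that the edges so obtained are exactly those of $G$.
\end{proof}

\subsection{From edges to vertices}

We need a form of the theorems of~\cite{GTT,GGJ} that allows each edge its own unknown scale. Their approach, through Gauss fibers and Whitney's theorem, still applies. We identify the degenerate points of a fiber by a rank count.

\begin{proposition}\label{prop:scaled}
Let $G$ be globally rigid on $n\ge d+2$ vertices, and let $H$ have no isolated vertices. Suppose that $\p$ and $\q$ are generic, and that $l_{\tau(e)}(\q)=c_e\,l_e(\p)$ for an edge bijection $\tau\colon G\to H$ and positive rationals $c_e$. Then $\tau$ is induced by a vertex relabeling, the $c_e$ have a common value $s$, and the relabeled $\q$ is congruent to $s\cdot\p$.
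\end{proposition}
\begin{proof}
For complex configurations $\x,\y$ and a symmetric $d\times d$ matrix $\Q$, set
\[
\mu(\x,\Q):=(\x_e^\top\Q\,\x_e)_{e\in G},\qquad
\mu'(\y,\Q):=(c_e^{-2}\,\y_{\tau(e)}^\top\Q\,\y_{\tau(e)})_{e\in G}.
\]
We omit $\Q$ when it is the identity. Let $\Lambda(\x)$ be the linear space of all $\mu(\x,\Q)$. It has dimension at most $C$.

Since $\mu(\p)=\mu'(\q)$ with $\p$ and $\q$ generic, the images of $\mu$ and $\mu'$ have the same closure $M$, of dimension $dn-C$. The point $\mu(\p)$ is smooth on $M$, and the two maps are submersions onto $M$ at $\p$ and $\q$. So there is an analytic map $\y\mapsto\x(\y)$, defined near $\q$, with $\x(\q)=\p$ and $\mu(\x(\y))=\mu'(\y)$.

\emph{Step 1: affine images correspond.} Let $\y$ be near $\q$, let $\Q$ be near the identity, and set $\z:=\Q^{1/2}\y$. The differentials of $\mu'$ at $\y$ and $\z$ have the same image. So the same is true of the differentials of $\mu$ at $\x(\y)$ and $\x(\z)$, which means that these configurations have the same equilibrium stresses. By Theorem~\ref{thm:quoted}(c), $\x(\z)$ is an affine image of $\x(\y)$. Hence $\mu'(\y,\Q)\in\Lambda(\x(\y))$, and by linearity this holds for all $\Q$.

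The bijection $\tau$ is an isomorphism of rigidity matroids, and $G$ is redundantly rigid by Theorem~\ref{thm:quoted}(b). So $H$ has minimum degree at least $d+1$. By Theorem~\ref{thm:quoted}(d), the map $\Q\mapsto\mu'(\y,\Q)$ is injective. Thus there are invertible linear maps $\theta_\y$ of the space of symmetric matrices, analytic in $\y$, with
\begin{equation}\label{eq:theta}
\mu'(\y,\Q)=\mu(\x(\y),\theta_\y\Q).
\end{equation}

\emph{Step 2: $\theta_\q$ preserves invertibility.} Fix an invertible $\Q$, and let $Y$ be the image of the matrix $\theta_\q\Q$. Differentiate~\eqref{eq:theta} with respect to $\y$ at $\q$. The left side has rank $dn-C$. The image of the right side lies in $\R(\p)(Y^n)+\Lambda(\p)$, where $\R(\p)$ is restricted to the edges of $G$. The space $Y^n$ contains the affine images of $\p$ with values in $Y$. These form a subspace of dimension $(d+1)\dim Y$, which $\R(\p)$ sends into $\Lambda(\p)$. Therefore
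\[
C+d(n-d-1)=dn-C\le C+(n-d-1)\dim Y,
\]
and so $\dim Y=d$.

\emph{Step 3: conclusion.} By Step 2, $\theta_\q^{-1}$ maps the irreducible hypersurface of singular symmetric matrices into, and hence onto, itself. Theorem~\ref{thm:quoted}(h) gives $\theta_\q\Q=\T^\top\Q\T$ with $\T$ invertible. Substituting into~\eqref{eq:theta} yields
\[
\q_{\tau(e)}=\pm c_e\,\T\p_e\qquad(e\in G).
\]
The minimal rational linear relations among the edge vectors of a generic configuration are supported on cycles, with coefficients $\pm1$. So $\tau$ preserves cycles in both directions, and $c_e$ is constant on each cycle. Since $G$ is $3$-connected, the $c_e$ have a common value $s$, and $\tau$ is induced by a vertex relabeling (Theorem~\ref{thm:quoted}(g)). Global rigidity of $G$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(b)}

The last ingredient is Tanigawa's theorem on vertex-redundant rigidity. His proof tolerates one exceptional vertex, as we now check.

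\begin{lemma}\label{lem:tan}
Let $G$ be a graph on $n\ge d+2$ vertices such that $G-v$ is rigid for all $v\ne v_0$. Then $G$ is globally rigid.
\end{lemma}
\begin{proof}
If $n=d+2$, then each such $G-v$ is complete, and so is $G$. Otherwise choose $v\ne v_0$. It has degree at least $d$ in $G-w$ for every $w\notin\{v,v_0\}$. Taking $w$ to be a neighbor shows that $v$ has degree at least $d+1$ in $G$. Let $G'$ arise from $G-v$ by making the neighbors of $v$ a clique. Deleting a vertex whose neighbors form a clique preserves rigidity, so $G'-w$ is rigid for every $w\ne v_0$. By induction $G'$ is globally rigid, and Theorem~\ref{thm:quoted}(e) applies.
\end{proof}

Now assume the hypothesis of Theorem~\ref{thm:main}(b). By Lemmas~\ref{lem:star} and~\ref{lem:plus}, $W$ is rigid. So by Lemma~\ref{lem:gen} we may take $\q$ to be generic. For each good $v$, the graph $G-v$ supports the rigid space $W-v$, and so is rigid. Thus $G$ is globally rigid by Lemma~\ref{lem:tan}. The theorem follows from Propositions~\ref{prop:match} and~\ref{prop:scaled}. \qed

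\subsection{Other ensembles}

The same method shows that, for a large class of ensembles, the labels are worth at most one measurement. Call $W$ \defn{globally rigid over $\CC$} if every point of $L_{d,n}$ that gives $W$ the same values as $l(\p)$ differs from $l(\p)$ only by signs.

\begin{proposition}\label{prop:labels}
Let $n\ge d+2$. Suppose that no two non-zero columns of $\A$ are proportional, and that every subspace of $W$ of codimension at most one is globally rigid over $\CC$. Then $W$ determines $\p$.
\end{proposition}
\begin{proof}
The hypothesis makes $W$ rigid and $G$ globally rigid, so we may take $\q$ generic. For $h\in H$, let $\sigma$ negate $l_h(\q)$ and fix the other lengths of $\q$. The point $\sigma(l(\p))\in L_{d,n}$ gives the hyperplane $\{f:f'_h=0\}$ the same values as $l(\p)$. So $\sigma$ negates the lengths of $\p$ on some set $S$ and fixes the rest. In terms of columns, this gives $l_h(\q)\B_h=\sum_{e\in S}l_e(\p)\A_e$. By Lemma~\ref{lem:kummer}, each $\A_e$ with $e\in S$ is a multiple of $\B_h$, so exactly one is non-zero. The conclusion of Proposition~\ref{prop:match} follows as before, and Proposition~\ref{prop:scaled} applies.
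\end{proof}

\section{The Number of Measurements}

\subsection{The smallest ensembles}

The ensembles of Theorem~\ref{thm:count} are too small to satisfy the hypothesis of Theorem~\ref{thm:main}(b). Instead, we show that their data force every edge length of $\p$ to be linear in the lengths of $\q$.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The lower bound follows from Theorem~\ref{thm:main}(a) and Lemma~\ref{lem:red}.

The variety $L_{d,n}$ is an irreducible cone of dimension $k-1$~\cite[Section 2]{sym}. So, for $\A$ outside a proper algebraic subset, the map $\A\colon L_{d,n}\to\CC^k$ is finite and birational onto its image (Theorem~\ref{thm:quoted}(i)). Fix such a rational $\A$, and set $w:=\A\,l(\p)$. Each $l_e(\p)$ is then integral over $\QQ[w]$, and is a homogeneous rational function of $w$ of degree one.

Suppose that $w=\B\,l(\q)$. By Lemma~\ref{lem:gen} we may take $\q$ generic. Clearing square roots from the denominator, we can write
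\[
l_e(\p)=\sum_S g_S\,l_S(\q),
\]
where $g_S$ is zero or is a homogeneous rational function of the squared lengths of $\q$, of degree $(1-|S|)/2$. In particular $g_\emptyset=0$.

The sum is integral over $\QQ[\q]$. Each term is a rational combination of conjugates of the sum under sign changes, so it is integral too. Thus its square, $g_S^2\prod_{h\in S}m_h(\q)$, is a polynomial in $\q$. The product is squarefree, so $g_S$ is a polynomial in $\q$. By degree, $g_S=0$ unless $|S|=1$, and in that case $g_S$ is constant.

So $l(\p)=\T\,l(\q)$ for a rational matrix $\T$. The ensemble of all single edges satisfies the hypothesis of Theorem~\ref{thm:main}(b), because $K_{n-1}$ is redundantly rigid. Hence $\q$ contains a scaled copy of $\p$. (When $\q$ has $n$ points, this last step is also~\cite[Theorem 1.1]{sym}.)

Finally, fix a loop from the source that uses every edge. Inserting back-and-forth traversals adds any vector of non-negative even integers to its edge counts. So the matrices of $k$ such loops are Zariski dense.
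\end{proof}

\subsection{Random loops}

The plan is to apply Theorem~\ref{thm:main}(b) to the scatterers that are visited often, and to add the rest with Theorem~\ref{thm:ext}. The \defn{inner edges} of a $b$-bounce loop are its $b-1$ edges that avoid the source $0$. Set $\kappa:=10d(d+1)(d+2)(b-1)$.

\begin{lemma}\label{lem:conn}
Let $\CE$ be a family of $b$-bounce loops on a set $U$ of scatterers, no two of which share an inner edge. Suppose that their inner edges form a $\kappa$-connected graph on $U$, and that some $d+1$ of the loops have disjoint sets of scatterers. Then the span $W$ of $\CE$ is redundantly rigid on $U+0$.
\end{lemma}
\begin{proof}
We check Lemma~\ref{lem:red}(ii). Let $r(F)<r(K_{U+0})$, let $\bar F$ be the complement of $F$, and set $j:=r(K_U)-r(F\cap K_U)$.

Suppose that $j\ge1$. By Theorem~\ref{thm:quoted}(f), the inner edges contain $(d+2)(b-1)$ edge-disjoint rigid spanning subgraphs. Each has at least $j$ edges in $\bar F$. So at least $(d+2)j$ loops have an inner edge in $\bar F$. No other loop uses that edge, so $\rho_W(\bar F)\ge(d+2)j>j+d$. Meanwhile $r(F)\ge r(K_{U+0})-j-d$.

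Suppose that $j=0$. Then $F$ has $i<d$ edges at $0$, and $r(F)=r(K_{U+0})-d+i$. At least $d+1-i$ of the disjoint loops use an edge of $\bar F$ at $0$. So $\rho_W(\bar F)\ge d+1-i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Before time $T$, some scatterer $v$ has $\rho_W(\delta(v))\le d$. So the loops determine no generic configuration, by Theorem~\ref{thm:main}(a) and Lemma~\ref{lem:red}.

Let $t:=\lfloor\frac nb\log n\rfloor$. The usual first and second moment estimates for coupon collecting give $t<T<2t$ and $T\sim t$, with high probability. Call a scatterer \defn{thin} if it lies on fewer than $k_0:=2b(\kappa+1)+5$ of the first $t$ loops. Among the first $2t$ loops, say that a loop \defn{clashes} if it shares two scatterers with another one. Write $\tilde O$ for bounds up to powers of $\log n$, and set $\epsilon:=1/(4b)$. With high probability, the first $2t$ loops have the following properties.
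\begin{enumerate}[(1)]
\item Each scatterer lies on $O(\log n)$ loops. There are $\tilde O(1)$ thin scatterers and $\tilde O(1)$ clashing loops.
\item Each scatterer lies on at most two clashing loops, and a thin one lies on none. No two thin scatterers lie on one loop, or on two loops that share a scatterer.
\item If $S$ is a non-empty set of at most $2n^{1-\epsilon}$ scatterers, then fewer than $2|S|$ loops meet $S$ twice.
\item If $n^{1-\epsilon}\le|S|\le n/2$, then at least $|S|$ of the first $t$ loops have an inner edge with exactly one end in $S$.
\end{enumerate}

To verify these, note that one given scatterer is thin with probability $\tilde O(n^{-1})$, and two are with probability $\tilde O(n^{-2})$. This remains true if a bounded number of loops are fixed. A random loop meets a fixed bounded set once with probability $O(n^{-1})$, and twice with probability $O(n^{-2})$. So (1) follows from the Chernoff and Markov inequalities, and each pattern excluded in (2) occurs $\tilde O(n^{-1})$ times in expectation.

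Property (3) fails with probability at most
\[
\sum_s\binom ns\binom{2t}{2s}\Big(\frac{bs}n\Big)^{4s}=\sum_s\big(\tilde O(s/n)\big)^s=o(1).
\]
For (4), let $s=|S|$. The first inner edge of a loop has exactly one end in $S$ with probability at least $s/n$. By Chernoff's bound, $S$ fails with probability at most $n^{-(1-o(1))s/(2b)}$. There are at most $(en^\epsilon)^s$ sets of this size, so a union bound gives (4).

Let $U$ be the set of scatterers that are not thin. Let $\CE$ consist of those of the first $t$ loops that do not clash and contain no thin scatterer. For $v\in U$, let $\CE_v$ consist of the loops of $\CE$ that avoid $v$. By (1), only $\tilde O(1)$ of the first $t$ loops are missing from $\CE_v$. By (2), each $w\in U-v$ loses at most four loops: two that clash, one through $v$, and one through a thin scatterer.

We claim that the inner edges of $\CE_v$ form a $\kappa$-connected graph on $U-v$. Suppose that a set $X$ with $|X|<\kappa$ disconnects it, and let $S$ be a smallest remaining component. If $|S|\le n^{1-\epsilon}$, then every loop of $\CE_v$ through $S$ meets $S\cup X$ twice. There are at least $(k_0-4)|S|/b>2|S\cup X|$ such loops, contradicting (3). If $|S|>n^{1-\epsilon}$, then each of the $|S|$ loops given by (4) passes through $X$ or is missing from $\CE_v$. This contradicts (1), and proves the claim.

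By (1), we can also choose $d+1$ disjoint loops of $\CE_v$ greedily. So Lemma~\ref{lem:conn} applies to every $\CE_v$. Theorem~\ref{thm:main}(b), with the source as the exception, shows that $\CE$ determines the points indexed by $U+0$.

At time $T$, each thin scatterer $v$ lies on $d+1$ loops. By (2), their other scatterers are in $U$, and each has an inner edge at $v$ that the others do not use. So these loops have rank $d+1$ on $\delta(v)$. We add the thin scatterers one at a time, by Theorem~\ref{thm:ext}.
\end{proof}

\begin{remark}
Before time $T$, even labels would not help. Suppose that $v$ lies on at most $d$ loops. Fix the other points, and view these loop lengths as a function of $\p_v\in\RR^d$. If its rank is less than $d$, then $\p_v$ can move. Otherwise it is a proper map $\RR^d\to\RR^d$ that is not onto. It then has degree zero, so the data have a second preimage.
\end{remark}

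\appendix
\section{Rigidity and Algebraic Preliminaries}\label{sec:app}

A graph is \defn{rigid} if its edges span the rigidity matroid on its vertex set. It is \defn{globally rigid} if its labeled edge lengths determine each generic configuration up to congruence. An \defn{equilibrium stress} is a vector that annihilates the column space of the rigidity matrix of the graph.

We use the following standard facts~\cite{GSS}. For $|U|\ge d$ we have $r(K_U)=d|U|-C$. Deleting a vertex of degree $j$ lowers the rank by at least $\min(j,d)$. Consequently, if no edge deletion lowers the rank, then every non-isolated vertex has degree at least $d+1$. The graph $K_n$ is redundantly rigid for $n\ge d+2$. We also quote the following results.

\begin{theorem}\label{thm:quoted}
\leavevmode
\begin{enumerate}[(a)]
\item \cite{edm} For matroids with rank functions $r_1,r_2$ on a set $E$, the largest common independent set has size $\min_F\big(r_1(F)+r_2(E\setminus F)\big)$.
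\item \cite{hen} A globally rigid graph on at least $d+2$ vertices is $(d+1)$-connected, and remains rigid when any edge is deleted.
\item \cite{GHT,con} Let $G$ be globally rigid on $n\ge d+2$ vertices, and let $\p$ be generic. Then $\p$ has an equilibrium stress whose stress matrix has rank $n-d-1$. Every configuration with that stress is an affine image of $\p$. (As the rigidity matrix has maximal rank at $\p$, the same holds for all nearby complex configurations.)
\item \cite[Proposition 4.3]{con} If $H$ has minimum degree at least $d$ and $\q$ is generic, then no non-zero symmetric $\Q$ has $\q_h^\top\Q\,\q_h=0$ for all $h\in H$.
\item \cite[Lemma 4.1]{tan} Let $v$ have degree at least $d+1$ in $G$. Suppose that $G-v$ is rigid, and becomes globally rigid when the neighbors of $v$ are made a clique. Then $G$ is globally rigid.
\item \cite{GJKV} Every $10jd(d+1)$-connected graph contains $j$ edge-disjoint rigid spanning subgraphs.
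\item \cite{whi} An isomorphism from the cycle matroid of a $3$-connected graph to that of a graph without isolated vertices is induced by a graph isomorphism.
\item \cite{fro} An invertible linear map of the complex symmetric $d\times d$ matrices that preserves the set of singular matrices has the form $\Q\mapsto\T^\top\Q\T$.
\item \cite{har} On an irreducible affine cone of dimension $k-1$, a general linear map to $\CC^k$ is finite and birational onto its image.
\end{enumerate}
\end{theorem}

\end{document}
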